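\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\K{{\mathbb K}}
\def\LL{{\mathcal L}}
\def\wt{\widetilde}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf A short proof of the heat kernel estimates for
$\Delta+\Delta^{\alpha/2}$ with Kato class drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Hu on the existence, uniqueness and
two-sided estimates of the fundamental solution of
$\Delta+a^\alpha\Delta^{\alpha/2}+b\cdot\nabla$, where $b$ is in the Kato class and the
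estimates are uniform in $a\in(0,M]$. One Gaussian inequality, averaged over a
subordinator, shows that the perturbation series differs from the unperturbed kernel by a
small multiple of a dilated kernel. Continuity, positivity and the lower bound all follow
from this estimate, with no maximum principle and no L\'evy system. We also show that one
clause of the original statement, the comparison with the undilated kernel, holds for
bounded drifts but is false for general Kato class drifts when $d\ge2$.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $\alpha\in(0,2)$. Let $B$ and $Y$ be independent L\'evy processes in
$\R^d$, started at $0$, with generators $\Delta$ and
$\Delta^{\alpha/2}=-(-\Delta)^{\alpha/2}$. For $a>0$ the process $Z^a=B+aY$ has generator
$\LL^a=\Delta+a^\alpha\Delta^{\alpha/2}$ and a transition density
$p^a(t,x,y)=p^a(t,x-y)$. This paper concerns the heat kernel $p^{a,b}$ of
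$$
\LL^{a,b}=\LL^a+b\cdot\nabla ,
$$
where the vector field $b$ may be unbounded.

For Kato class drifts, Gaussian bounds for $\Delta+b\cdot\nabla$ are due to Zhang
\cite{Zh}, and the operator $\Delta^{\alpha/2}+b\cdot\nabla$ with $\alpha>1$ was treated by
Bogdan and Jakubowski \cite{BJ}; see also \cite{JS}. Chen and Hu \cite{CH} constructed and
estimated $p^{a,b}$. Their results were extended to other subordinate Brownian motions in
\cite{CD} and to variable coefficients in \cite{CHXZ}. Both \cite{CH} and \cite{CHXZ} work
with the sum of a Gaussian and a polynomial term and estimate the various products of such
terms separately. They obtain positivity from a maximum principle, and the lower bound by
a probabilistic argument. Our aim is to prove the two heat kernel theorems of \cite{CH}
without these steps.

As in those papers, the kernel is sought as a solution of Duhamel's equation
\begin{equation}\label{e:duh}
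p^{a,b}(t,x,y)=p^a(t,x,y)+\int_0^t\!\!\int_{\R^d}p^{a,b}(t-s,x,z)\,
b(z)\cdot\nabla_zp^a(s,z,y)\,dz\,ds .
\end{equation}
Iteration leads to the terms $p_0^{a,b}=p^a$ and
\begin{equation}\label{e:pk}
p_k^{a,b}(t,x,y)=\int_0^t\!\!\int_{\R^d}p_{k-1}^{a,b}(t-s,x,z)\,
b(z)\cdot\nabla_zp^a(s,z,y)\,dz\,ds,\qquad k\ge1 .
\end{equation}

\begin{defn}
For a measurable $b:\R^d\to\R^d$ and $r>0$, put
$$
M_b(r):=\sup_{x\in\R^d}\int_{|x-y|<r}\frac{|b(y)|}{|x-y|^{d-1}}\,dy\quad\hbox{if }d\ge2,
\qquad M_b(r):=r\|b\|_\infty\quad\hbox{if }d=1 .
$$
The Kato class $\K_{d,1}$ consists of those $b$ for which $M_b(r)\to0$ as $r\downarrow0$.
\end{defn}

For $\lambda\ge1$, the transition density of $\sqrt\lambda\,Z^a$ is
$\wt p^{\,a}_\lambda(t,x):=\lambda^{-d/2}p^a(t,x/\sqrt\lambda)$. For $\beta>0$ we set
$$
G_\beta(t,x):=t^{-d/2}e^{-\beta|x|^2/t},\qquad
J^a(t,x):=t^{-d/2}\wedge\frac{a^\alpha t}{|x|^{d+\alpha}},\qquad
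q^a_{d,\beta}:=G_\beta+J^a .
$$
The next two theorems correspond to Theorems 1.2 and 1.3 of \cite{CH}.

\begin{thm}\label{T:main}
Let $a>0$ and $b\in\K_{d,1}$. Exactly one jointly continuous function $p^{a,b}$ on
$(0,\infty)\times\R^d\times\R^d$ satisfies
\begin{equation}\label{e:ck}
p^{a,b}(t+s,x,y)=\int_{\R^d}p^{a,b}(t,x,z)\,p^{a,b}(s,z,y)\,dz,
\qquad t,s>0,\ x,y\in\R^d,
\end{equation}
and, for some $t_0,c_1>0$ and $\lambda\ge1$, satisfies \eqref{e:duh} and
\begin{equation}\label{e:class}
|p^{a,b}(t,x,y)|\le c_1\,\wt p^{\,a}_\lambda(t,x-y)
\end{equation}
on $(0,t_0]\times\R^d\times\R^d$. This function is strictly positive. It obeys
\eqref{e:class}, with a suitable $c_1$, for every $\lambda>1$ and $t_0>0$. In addition:
\begin{enumerate}
\item[\rm(i)] $p^{a,b}=\sum_{k\ge0}p^{a,b}_k$ for all $t>0$, and the series converges
absolutely.
\item[\rm(ii)] Equation \eqref{e:duh} holds for all $t>0$.
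\item[\rm(iii)] $\int_{\R^d}p^{a,b}(t,x,y)\,dy=1$ for all $t>0$ and $x\in\R^d$.
\item[\rm(iv)] Put $P^{a,b}_tf(x):=\int_{\R^d}p^{a,b}(t,x,y)f(y)\,dy$. If
$f\in C_c^\infty(\R^d)$ and $g$ is bounded and measurable, then
$$
\lim_{t\to0}\int_{\R^d}\frac{P^{a,b}_tf(x)-f(x)}{t}\,g(x)\,dx
=\int_{\R^d}\LL^{a,b}f(x)\,g(x)\,dx .
$$
\end{enumerate}
\end{thm}

\begin{thm}\label{T:est}
Let $M,T>0$ and $b\in\K_{d,1}$. There are $\beta=\beta(d,\alpha,M)>0$ and
$C=C(d,\alpha,M,T,b)\ge1$ such that, for $a\in(0,M]$, $t\in(0,T]$ and $x,y\in\R^d$,
$$
C^{-1}q^a_{d,\beta}(t,x-y)\le p^{a,b}(t,x,y)\le C\,q^a_{d,1/32}(t,x-y).
$$
The same $C$ works for every drift $\wt b$ with $M_{\wt b}\le M_b$.
\end{thm}

These theorems contain every assertion of \cite[Theorems 1.2 and 1.3]{CH} but one. There,
\eqref{e:class} is stated with $\lambda=1$, that is, as $p^{a,b}\le c_1p^a$. Uniqueness in
that smaller class is part of Theorem \ref{T:main}. However, the bound that is derived in
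\cite[Theorem 4.1]{CH} has the weaker form $c\,p^a(c't,x,y)$, and the bound with
$\lambda=1$ is false in general.

\begin{prop}\label{P:one}
Let $a>0$.
\begin{enumerate}
\item[\rm(i)] If $b$ is bounded, as it always is when $d=1$, then $p^{a,b}\le c_1p^a$ on
$(0,t_0]\times\R^d\times\R^d$ for some $c_1,t_0>0$.
\item[\rm(ii)] If $d\ge2$, there is $b\in\K_{d,1}$ for which $p^{a,b}/p^a$ is unbounded on
$(0,t_0]\times\R^d\times\R^d$ for every $t_0>0$.
\end{enumerate}
\end{prop}

Thus the dilation in \eqref{e:class} cannot be removed. By Lemma \ref{L:free} below, any
bound of the form $c\,q^a_{d,\beta}$ or $c\,p^a(c't,\cdot)$ implies \eqref{e:class} for
some $\lambda$, so uniqueness holds in those classes too.

The proofs rest on the small time estimate
\begin{equation}\label{e:idea}
|p^{a,b}-p^a|\le c(d)\,M_b(\sqrt t)\;\wt p^{\,a}_{4/3},
\end{equation}
and three observations make them short.
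\begin{itemize}
\item The process $Z^a$ is a Brownian motion run with a clock $\Theta_t\ge t$. Therefore a
Gaussian product inequality whose weight decreases in time passes to $p^a$ by taking
expectations (Lemma \ref{L:3P}). This gives \eqref{e:idea}. It replaces the gradient
estimates and the case analysis of \cite[Theorem 2.2 and Lemma 3.2]{CH}.
\item For bounded $b$, \eqref{e:idea} shows that the negative part of
$p^{a,b}(t,x,\cdot)$ has mass $O(t^{3/2})$. Since this is $o(t)$, the semigroup property
forces the negative part to vanish (Lemma \ref{L:pos}).
\item Estimate \eqref{e:idea} gives the polynomial lower bound up to a Gaussian error.
After a short time step this error is absorbed by the Gaussian lower bound
(Lemma \ref{L:poly}).
\end{itemize}

Several ingredients come from earlier work. The Gaussian inequality is a version of
\cite[Lemma 3.1]{Zh} and of the 4G theorem of Bogdan and Szczypkowski \cite{BS}. The use
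of a second transition density as a majorant of the series is also from \cite{BS}. The
Kato class computation in Lemma \ref{L:key} and the algebra in Lemma \ref{L:ck} follow
\cite{BJ,JS}. Conditioning on the subordinator is a familiar device (see, for example,
\cite{XZ}), and the chaining in Lemma \ref{L:gauss} is classical \cite{FS}. The drift in
Proposition \ref{P:one}(ii) was suggested by the elongated potentials of \cite{BDS}. The
only heat kernel estimate that we quote is the classical one for the stable density,
\eqref{e:stable}. We do not revisit the applications to the martingale problem and to
stochastic differential equations in \cite[Section 6]{CH}.

Section 2 contains the inequalities for $p^a$. The kernel is constructed and bounded from
above in Section 3. Section 4 treats uniqueness and positivity, and Section 5 gives the
lower bound and completes the proofs of both theorems. Proposition \ref{P:one}, which
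those proofs do not use, is proved in Section 6.

From now on $b\in\K_{d,1}$. We drop the index $a$ and write $p$, $\wt p_\lambda$, $p_k$,
$p^b$, $J$, $Z$, and $P_t$ for the semigroup of $Z$. A function $F(t,x)$ is also regarded
as the kernel $F(t,x,y)=F(t,x-y)$. Space integrals are over $\R^d$ unless a domain is
shown. The letters $c,c_1,c_2,\dots$ denote positive constants which may change from one
proof to the next, and $c$ may change from line to line.

\section{Preliminaries}

Let $g_u(x):=(4\pi u)^{-d/2}e^{-|x|^2/(4u)}$. Let $S$ be the subordinator with
$\E e^{-uS_t}=e^{-tu^{\alpha/2}}$, and put $\Theta_t:=t+a^2S_t\ge t$. Comparing Fourier
transforms, we get
\begin{equation}\label{e:sub}
p(t,x)=\E\,g_{\Theta_t}(x),\qquad \nabla p(t,x)=\E\,\nabla g_{\Theta_t}(x),\qquad
\wt p_\lambda(t,x)=\E\,g_{\lambda\Theta_t}(x).
\end{equation}
Differentiation under $\E$ is allowed because $\Theta_t\ge t$. It follows that
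$\|\nabla p(t,\cdot)\|_{L^1}\le ct^{-1/2}$, that $\int\nabla p(t,x)\,dx=0$, and that
\begin{equation}\label{e:mono}
\wt p_\lambda(t,x)\le t^{-d/2},\qquad
\wt p_\lambda\le(\mu/\lambda)^{d/2}\,\wt p_\mu\quad\hbox{for }1\le\lambda\le\mu .
\end{equation}

The density $\pi_t$ of $aY_t$ satisfies, with constants depending only on $d$ and $\alpha$,
\begin{equation}\label{e:stable}
\pi_t(x)\asymp(a^\alpha t)^{-d/\alpha}\wedge\frac{a^\alpha t}{|x|^{d+\alpha}} .
\end{equation}
This follows from \cite[Theorem 2.1]{BG} by scaling. The next lemma is known (see
\cite{SV,CKS}); we include its short derivation from \eqref{e:stable}.

\begin{lem}\label{L:free}
We have $p\le c(d,\alpha)(G_{1/16}+J)$ for all $a,t>0$. If $a\le M$ and $t\le T$, then
$p\ge c(d,\alpha,M,T)(G_{1/2}+J)$.
\end{lem}

\begin{proof}
Split $p(t,x)=\int g_t(x-w)\pi_t(w)\,dw$ at $|w|=|x|/2$. This gives
$p(t,x)\le g_t(x/2)+ca^\alpha t|x|^{-d-\alpha}$. As $p\le t^{-d/2}$, the upper bound
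follows.

If $a\le M$ and $t\le T$, then $at^{1/\alpha}\le c\sqrt t$, so $\P(|aY_t|\le\sqrt t)\ge c$.
Hence $p(t,x)=\E\,g_t(x-aY_t)\ge cG_{1/2}(t,x)$. For $|x|\le\sqrt t$ this also gives
$p\ge cJ$. For $|x|>\sqrt t$,
$$
p(t,x)=\E\,\pi_t(x-B_t)\ge\P(|B_1|\le1)\inf_{|w|\le2|x|}\pi_t(w)\ge cJ(t,x). \qedhere
$$
\end{proof}

In particular, by the definition of $\wt p_\lambda$,
\begin{equation}\label{e:tilde}
\wt p_\lambda\le c(d,\alpha)(G_{1/32}+J)\qquad\hbox{for }1\le\lambda\le2 .
\end{equation}

The main inequality involves the weight $h(t,x):=(\sqrt t+|x|)^{-d-1}$, which decreases
in $t$.

\begin{lem}\label{L:3P}
For $\lambda>1$ there is $A_\lambda=A_\lambda(d)$ such that, for all $s,r>0$ and
$x,y\in\R^d$,
\begin{equation}\label{e:3P}
\wt p_\lambda(s,x)\,|\nabla p(r,y)|\le
A_\lambda\,\wt p_\lambda(s+r,x+y)\,\big(h(s,x)+h(r,y)\big).
\end{equation}
For $\lambda\le2$ one can take $A_\lambda=c(d)(\lambda-1)^{-(d+2)/2}$.
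\end{lem}

\begin{proof}
We first treat Gaussian kernels. Put $U=\frac{|x|^2}{4s}$, $V=\frac{|y|^2}{4r}$ and
$W=\frac{|x+y|^2}{4(s+r)}$. Since $|\nabla g_r(y)|=\sqrt{V/r}\,g_r(y)$,
$$
R:=\frac{g_{\lambda s}(x)\,|\nabla g_r(y)|}{g_{\lambda(s+r)}(x+y)}
\le(s\wedge r)^{-(d+1)/2}\sqrt V\,\exp\Big(\frac{W-U}{\lambda}-V\Big).
$$
By the Cauchy--Schwarz inequality, for any $\mu,\nu>0$,
$$
(s+r)W\le\big(\sqrt{sU}+\sqrt{rV}\big)^2\le(\mu s+\nu r)(U/\mu+V/\nu).
$$
Let $\theta=1-\lambda^{-1/2}$ and $\kappa=\theta/(2\lambda)$. If $r\le s$, take
$\mu=\nu=1$. Then $W\le U+V$, and the exponent above is at most $-\theta V$. If $s\le r$,
take $\mu=1+\theta$ and $\nu=1-\theta$. Then $\mu s+\nu r\le s+r$, so
$W\le U/\mu+V/\nu$, and the exponent is at most $-\kappa U-\theta V$. Using
$\sqrt Ve^{-\theta V/2}\le\kappa^{-1/2}$, we get in both cases
\begin{equation}\label{e:4G}
R\le\kappa^{-1/2}\Big(s^{-(d+1)/2}e^{-\kappa U}+r^{-(d+1)/2}e^{-\kappa V}\Big)
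\le c(d)\,\kappa^{-(d+2)/2}\big(h(s,x)+h(r,y)\big).
\end{equation}

Now apply \eqref{e:4G} at the random times $\Theta_s$ and
$\Theta':=\Theta_{s+r}-\Theta_s$. Since $\Theta_s\ge s$, $\Theta'\ge r$ and $h$ decreases
in time,
$$
g_{\lambda\Theta_s}(x)\,|\nabla g_{\Theta'}(y)|\le
c(d)\,\kappa^{-(d+2)/2}\,g_{\lambda\Theta_{s+r}}(x+y)\,\big(h(s,x)+h(r,y)\big).
$$
The variable $\Theta'$ is independent of $\Theta_s$ and has the law of $\Theta_r$. Taking
expectations and using \eqref{e:sub} gives \eqref{e:3P}.
\end{proof}

\begin{lem}\label{L:key}
Let $\lambda>1$, and put $\eta_\lambda(\delta):=c(d)A_\lambda M_b(\sqrt\delta)$ with $c(d)$
large enough. Then for all $t,\delta>0$ and $x,y\in\R^d$,
$$
\int_0^t\!\!\int e^{-s/\delta}\,\wt p_\lambda(t-s,x,z)\,|b(z)|\,|\nabla_zp(s,z,y)|\,dz\,ds
\le\eta_\lambda(\delta)\,\wt p_\lambda(t,x,y).
$$
\end{lem}

\begin{proof}
Let $\rho=\sqrt\delta$. We claim that
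\begin{equation}\label{e:kato}
\sup_x\int_0^\delta\!\!\int h(s,x-z)\,|b(z)|\,dz\,ds\le c(d)M_b(\rho).
\end{equation}
For $d=1$ this follows from $\int h(s,w)\,dw=2s^{-1/2}$. For $d\ge2$ we have
$\int_0^\delta h(s,w)\,ds\le c\,(|w|^{1-d}\wedge\rho^2|w|^{-d-1})$, so the ball
$|x-z|<\rho$ contributes at most $cM_b(\rho)$. For $j\ge0$, the shell
$2^j\rho\le|x-z|<2^{j+1}\rho$ is covered by $c2^{jd}$ balls of radius $\rho$. The integral
of $|b|$ over each of them is at most $\rho^{d-1}M_b(\rho)$. So the shell contributes at
most $c2^{-j}M_b(\rho)$, and \eqref{e:kato} follows.

Since $h$ decreases in time, \eqref{e:kato} remains true when $(0,\delta)$ is replaced by
any interval in $(0,\infty)$ of length at most $\delta$. Apply \eqref{e:3P}, and cut
$(0,t)$ at the points $j\delta$. The piece starting at $j\delta$ contributes at most
$2e^{-j}c(d)A_\lambda M_b(\rho)\,\wt p_\lambda(t,x,y)$. Summing over $j$ proves the lemma.
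\end{proof}

\section{Construction and upper bound estimates}

Write $K(s,z,y):=b(z)\cdot\nabla_zp(s,z,y)$ and
$(F\circ F')(x,y):=\int F(x,z)F'(z,y)\,dz$. Then \eqref{e:pk} reads
$p_k(t)=\int_0^tp_{k-1}(t-s)\circ K(s)\,ds$. Let $|p|_k$ be defined by the same recursion,
with $|b|\,|\nabla p|$ in place of $K$. By \eqref{e:mono}, Lemma \ref{L:key} and induction,
\begin{equation}\label{e:terms}
|p_k(t)|\le|p|_k(t)\le\lambda^{d/2}\,\eta_\lambda(\delta)^k\,e^{t/\delta}\,\wt p_\lambda(t)
\qquad\hbox{for all }t,\delta>0,\ \lambda>1 .
\end{equation}
Since $\eta_\lambda(\delta)\to0$ as $\delta\downarrow0$, we may define
$p^b:=\sum_{k\ge0}p_k$ for all $t>0$, and
\begin{equation}\label{e:upper}
|p^b(t)|\le\sum_{k\ge0}|p|_k(t)\le2\lambda^{d/2}e^{t/\delta}\,\wt p_\lambda(t)
\qquad\hbox{whenever }\eta_\lambda(\delta)\le1/2 .
\end{equation}
Put $\wt p:=\wt p_{4/3}$ and fix $t_1\in(0,1]$ with $\eta_{4/3}(t_1)\le1/2$. Taking
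$\delta=t$ in \eqref{e:terms} and summing over $k\ge1$ gives
\begin{equation}\label{e:small}
|p^b(t)-p(t)|\le\eps(t)\,\wt p(t)\quad\hbox{for }t\le t_1,
\qquad\hbox{where }\eps(t):=c(d)M_b(\sqrt t).
\end{equation}
This is \eqref{e:idea}. In this section and the next, \eqref{e:upper} and the
Chapman--Kolmogorov equation for $\wt p$ justify all interchanges of sums and integrals.

\begin{lem}\label{L:ck}
The kernel $p^b$ satisfies \eqref{e:duh} and \eqref{e:ck} for all times, and
$\int p^b(t,x,y)\,dy=1$.
\end{lem}

\begin{proof}
Summing \eqref{e:pk} over $k$ gives \eqref{e:duh}. Since $\int K(s,z,y)\,dy=0$, we have
$\int p_k(t,x,y)\,dy=0$ for $k\ge1$, so $p^b$ has mass one. Equation \eqref{e:ck} follows
by summing
$$
p_k(t+s)=\sum_{m=0}^kp_m(t)\circ p_{k-m}(s)
$$
over $k$. This identity holds for $k=0$. Assume it for $k-1$, and split
$p_k(t+s)=\int_0^{t+s}p_{k-1}(t+s-r)\circ K(r)\,dr$ at $r=s$. By the induction hypothesis,
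the part $r<s$ equals $\sum_{m<k}p_m(t)\circ p_{k-m}(s)$. For $r>s$ we have
$K(r)=K(r-s)\circ p(s)$, so that part equals $p_k(t)\circ p(s)$.
\end{proof}

\begin{lem}\label{L:cont}
The kernel $p^b$ is jointly continuous on $(0,\infty)\times\R^d\times\R^d$.
\end{lem}

\begin{proof}
Fix $u>0$ and let $0<\tau<(u\wedge t_1)/4$. For $|t-u|<\tau$ put
$r=t-u+2\tau\in(\tau,3\tau)$. Compare
$$
p^b(t)=p^b(\tau)\circ p^b(u-3\tau)\circ p^b(r)\qquad\hbox{with}\qquad
F(t):=p(\tau)\circ p^b(u-3\tau)\circ p(r).
$$
The function $F$ is continuous in $(t,x,y)$, because the middle factor is bounded and
$(r,y)\mapsto p(r,\cdot-y)$ is continuous in $L^1$. By \eqref{e:upper} and \eqref{e:small},
$|p^b(t)-F(t)|\le c\,\eps(3\tau)\,\wt p(t)\le c\,\eps(3\tau)\,u^{-d/2}$, with $c$
independent of $\tau$. So the oscillation of $p^b$ at any point $(u,x,y)$ is
$O(\eps(3\tau))$. Let $\tau\downarrow0$.
\end{proof}

\begin{lem}\label{L:gen}
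If $f\in C_c^\infty(\R^d)$, then $(P^b_tf-f)/t\to\LL^{a,b}f$ in $L^1(\R^d)$ as $t\to0$.
\end{lem}

\begin{proof}
The function $\LL^af$ is bounded and $O(|x|^{-d-\alpha})$, so it is integrable. By
\eqref{e:duh},
$$
\frac{P_t^bf-f}{t}=\frac1t\int_0^tP_s\LL^af\,ds
+\frac1t\int_0^tP^b_{t-s}\big(b\cdot P_s\nabla f\big)\,ds .
$$
The semigroup $P_s$ is strongly continuous on $L^1$, and
$\|P_s^b-P_s\|_{L^1\to L^1}\le\eps(s)\to0$ by \eqref{e:small}. It therefore suffices to
show that $b\cdot P_s\nabla f\to b\cdot\nabla f$ in $L^1$. The integrals of $|b|$ over the
translates of the support of $f$ are uniformly bounded, so
$$
\|b\cdot(P_s\nabla f-\nabla f)\|_{L^1}\le\E\int|b(z)|\,|\nabla f(z+Z_s)-\nabla f(z)|\,dz
\le c\,\E\big[1\wedge|Z_s|\big]\to0 . \qedhere
$$
\end{proof}

\section{Uniqueness and positivity}

\begin{lem}\label{L:uni}
Suppose that a measurable kernel $\overline p$ satisfies \eqref{e:ck}, and satisfies
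\eqref{e:duh} and \eqref{e:class} for $t\le t_0$. Then $\overline p=p^b$.
\end{lem}

\begin{proof}
By \eqref{e:mono} we may assume $\lambda>1$. Choose $\delta$ with
$\eta_\lambda(\delta)\le1/2$. For $t\le t_0$, the difference $D=\overline p-p^b$ satisfies
$|D(t)|\le c\,e^{t/\delta}\wt p_\lambda(t)$ and $D(t)=\int_0^tD(t-s)\circ K(s)\,ds$. By
Lemma \ref{L:key}, the bound then holds with $c/2$ in place of $c$. Repeating this gives
$D=0$ for $t\le t_0$, and \eqref{e:ck} extends the equality to all $t$.
\end{proof}

\begin{lem}\label{L:pos}
We have $p^b\ge0$.
\end{lem}

\begin{proof}
First let $b$ be bounded, so that $\eps(t)\le c\sqrt t$. We use the inequality
$(v-w)^+\le v^3/w^2$ for $v\ge0$, $w>0$, and the identity
$g_{4u/3}^3/g_u^2=(27/16)^{d/2}g_{4u}$. By \eqref{e:small} and \eqref{e:sub}, for
$t\le t_1$ the negative part of $p^b$ satisfies
$$
p^b(t,x,y)^-\le\E\big(\eps(t)\,g_{4\Theta_t/3}(x-y)-g_{\Theta_t}(x-y)\big)^+
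\le c\,t^{3/2}\,\E\,g_{4\Theta_t}(x-y).
$$
Since $p^b(t,x,\cdot)$ has integral one, it follows that
$\int|p^b(t,x,y)|\,dy\le1+ct^{3/2}$ for $t\le t_1$ and all $x$. By \eqref{e:ck}, for every
$t>0$ and all large $n$,
$$
\int|p^b(t,x,y)|\,dy\le\big(1+c(t/n)^{3/2}\big)^n .
$$
The right side tends to $1=\int p^b(t,x,y)\,dy$. Hence $p^b(t,x,\cdot)\ge0$ almost
everywhere, and by continuity everywhere.

For general $b$, note that
\begin{equation}\label{e:approx}
|b_n|\le|b|\hbox{ and }b_n\to b\hbox{ a.e.}\quad\Longrightarrow\quad
p^{b_n}\to p^b\hbox{ pointwise.}
\end{equation}
Indeed, each term \eqref{e:pk} converges, by induction and dominated convergence, and all
the series are dominated by $\sum_k|p|_k$. Now take $b_n=b\,{\bf 1}_{\{|b|\le n\}}$.
\end{proof}

\section{Lower bound estimates}

Let $a\le M$. By Lemma \ref{L:free} and \eqref{e:tilde}, for $t\le1$ we have
$p\ge c_1(G_{1/2}+J)$ and $\wt p\le c_2(G_{1/32}+J)$, where $c_1$ and $c_2$ depend only on
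$d,\alpha,M$. Put $C_0:=c_1e^{-1/2}/2$ and fix $t_*\in(0,t_1]$ with
$c_2\eps(t_*)\le C_0$. For $t\le t_*$, \eqref{e:small} gives
$p^b\ge c_1G_{1/2}+C_0J-C_0G_{1/32}$. In particular, for $t\le t_*$,
\begin{align}
p^b(t,x,y)&\ge C_0t^{-d/2} &&\hbox{if }|x-y|\le\sqrt t,\label{e:near}\\
p^b(t,x,y)&\ge C_0\big(J-G_{1/32}\big)(t,x-y) &&\hbox{for all }x,y.\label{e:far}
\end{align}
In the rest of this section, the constants $c$ and $c_i$ depend only on $d,\alpha,M,T$ and
$t_*$.

\begin{lem}\label{L:gauss}
There is $\beta=\beta(d,\alpha,M)$ such that $p^b(t)\ge c\,G_\beta(t)$ for $t\le T$.
\end{lem}

\begin{proof}
Let $n=\lceil9|x-y|^2/t+T/t_*\rceil$ and $s=t/n\le t_*$. Consecutive points
$x_i=x+i(y-x)/n$ are at distance at most $\sqrt s/3$. Write
$p^b(t)=p^b(s)\circ\dots\circ p^b(s)$. By Lemma \ref{L:pos} we may restrict the $i$th
integration to the ball $B(x_i,\sqrt s/3)$, and then \eqref{e:near} applies to every
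factor. Let $\omega_d$ be the volume of the unit ball and
$\theta:=(C_0\omega_d3^{-d})\wedge\frac12$. We obtain
$$
p^b(t,x,y)\ge(C_0s^{-d/2})^n(\omega_d3^{-d}s^{d/2})^{n-1}
\ge C_0t^{-d/2}\theta^{n-1}\ge C_0\,\theta^{T/t_*}\,t^{-d/2}\,\theta^{9|x-y|^2/t}.
$$
Take $\beta=9\log(1/\theta)$.
\end{proof}

\begin{lem}\label{L:poly}
We have $p^b(t)\ge c\,J(t)$ for $t\le T$.
\end{lem}

\begin{proof}
Since $J\le t^{-d/2}$, Lemma \ref{L:gauss} covers the case $|x-y|\le\sqrt t$. Let
$|x-y|>\sqrt t$, and put
$$
\sigma:=\frac12\wedge\frac{t_*}{T}\wedge\frac1{128\beta},\qquad s:=\sigma t\le t_*,
\qquad D:=B(y,\sqrt t/2).
$$
For $z\in D$ we have $|x-y|/2\le|x-z|\le2|x-y|$. Hence
$$
J(s,x-z)\ge\sigma2^{-d-\alpha}J(t,x-y),\qquad
G_{1/32}(s,x-z)\le\sigma^{-d/2}G_\beta(t,x-y).
$$
Also $p^b(t-s,z,y)\ge ct^{-d/2}$ for $z\in D$, by Lemma \ref{L:gauss}. Positivity,
\eqref{e:ck} and \eqref{e:far} now give
$$
p^b(t,x,y)\ge\int_Dp^b(s,x,z)\,p^b(t-s,z,y)\,dz\ge c\inf_{z\in D}p^b(s,x,z)
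\ge c_3J(t,x-y)-c_4G_\beta(t,x-y).
$$
By Lemma \ref{L:gauss}, $c_4G_\beta(t,x-y)\le c_5\,p^b(t,x,y)$. Thus
$(1+c_5)\,p^b(t,x,y)\ge c_3J(t,x-y)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T:main} and \ref{T:est}]
The construction of $p^b$, the bound \eqref{e:upper} and Lemmas \ref{L:ck}--\ref{L:gen}
give existence and (i)--(iv). Uniqueness is Lemma \ref{L:uni}, and strict positivity
follows from Lemma \ref{L:gauss}. This proves Theorem \ref{T:main}.

The upper bound in Theorem \ref{T:est} follows from \eqref{e:upper}, with $\lambda=4/3$ and
$\delta=t_1$, and \eqref{e:tilde}. The lower bound is the average of the bounds in Lemmas
\ref{L:gauss} and \ref{L:poly}. The drift enters the constants only through $t_1$ and
$t_*$, and the same $t_1$ and $t_*$ are admissible for every $\wt b$ with
$M_{\wt b}\le M_b$.
\end{proof}

\section{Comparison with the undilated kernel}

In this section the constants may depend on $a$.

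\begin{proof}[\bf Proof of Proposition \ref{P:one}(i)]
For $t\le1/e$ take $\lambda=1+1/\log(1/t)\le2$. Since $b$ is bounded, Lemma \ref{L:3P}
gives $\eta_\lambda(t)\le c\sqrt t\,(\log(1/t))^{(d+2)/2}$, which is at most $1/2$ for
small $t$. For such $t$, \eqref{e:upper} with $\delta=t$ yields
$p^b(t)\le c\,\wt p_\lambda(t)$, with $c$ independent of $t$.

If $|x|^2\le64t\log(1/t)$, then $g_{\lambda u}(x)\le e^{16}g_u(x)$ for all $u\ge t$, so
$\wt p_\lambda(t,x)\le e^{16}p(t,x)$ by \eqref{e:sub}. Otherwise
$G_{1/32}(t,x)\le t\,G_{1/64}(t,x)\le cJ(t,x)$. In that case
$\wt p_\lambda(t,x)\le cJ(t,x)\le c\,p(t,x)$ by \eqref{e:tilde} and Lemma \ref{L:free}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{P:one}(ii)]
Write $x=(x_1,x')$, $B=(B^1,B')$, and likewise for other processes. Let
$\Phi(u):=\P(B^1_1>u)$. For $n\ge3$ put $\gamma_n=n^{-2}$ and $L_n=n^3$. Since
$2/\alpha>1$, by scaling we can choose $r_n\downarrow0$ so that
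$$
\P\Big(\sup_{s\le r_n^2}|aY_s|>r_n/L_n\Big)\le\Phi(L_n).
$$
Let $e_1=(1,0,\dots,0)$ and define
$$
Q_n:=\{|x_1|<2L_nr_n,\ |x'|<r_n\},\qquad
b:=e_1\sum_{n\ge3}\frac{\gamma_n}{r_n}\,{\bf 1}_{Q_n}.
$$
The sum is finite off the null set $\{x'=0\}$, where we put $b=0$. Cutting $Q_n$ into
$4L_n$ pieces of length $r_n$, we find
$$
\sup_x\int_{Q_n}|x-y|^{1-d}\,dy\le c\,r_n\sum_{j=1}^{4L_n}j^{1-d}\le c\,r_n\log L_n .
$$
The partial sums $b_N$ of $b$ are bounded and $\sum_n\gamma_n\log L_n<\infty$, so
$b\in\K_{d,1}$.

By Girsanov's theorem, the equation $X_t=Z_t+\int_0^tb_N(X_s)\,ds$ has a weak solution on
any finite time interval. We claim that $X_t$ has density $p^{b_N}(t,0,\cdot)$. For
$f\in C_c^\infty(\R^d)$, It\^o's formula applied to $P_{t-s}f(X_s)$ shows that the laws
$\mu_t$ of $X_t$ satisfy
$$
\mu_t(f)=P_tf(0)+\int_0^t\mu_s\big(b_N\cdot\nabla P_{t-s}f\big)\,ds .
$$
By \eqref{e:duh}, so do the measures $p^{b_N}(t,0,y)\,dy$. Since
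$\|\nabla P_sf\|_\infty\le cs^{-1/2}\|f\|_\infty$, the total variation distance $m(t)\le2$
between the two measures obeys $m(t)\le c\int_0^t(t-s)^{-1/2}m(s)\,ds$. Hence $m=0$, as
claimed.

Fix $n\le N$, drop the index $n$, and let $t=r^2$. Consider the events
$$
E:=\Big\{\sup_{s\le t}|B'_s|<r/2\Big\},\qquad
F:=\Big\{\sup_{s\le t}|aY_s|\le r/L,\ \ \sup_{s\le t}|B^1_s|\le Lr\Big\}.
$$
The event $E$ is independent of $B^1$, and $c_0:=\P(E)>0$ does not depend on $n$. By the
reflection principle, $\P(F^c)\le5\Phi(L)$. We have $X'=Z'$ and $X^1=Z^1+I$, where $I$ is
nondecreasing and $I_0=0$. On $E\cap F$ we must have $I_t\ge\gamma r$. Otherwise $X$ would
stay in $Q$ up to time $t$, and this would give $I_t\ge(\gamma/r)t=\gamma r$. Thus
$X^1_t\ge B_t^1+(\gamma-1/L)r$ on $E\cap F$.

Put $u=L-1/L$ and $v=\gamma-2/L>0$. Then
$\P(X^1_t>Lr)\ge c_0\Phi(u-v)-5\Phi(L)$. Letting $N\to\infty$, by \eqref{e:approx},
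\eqref{e:upper} and dominated convergence,
$$
\int_{y_1>Lr}p^b(t,0,y)\,dy\ge c_0\Phi(u-v)-5\Phi(u).
$$
On the other hand,
$$
\int_{y_1>Lr}p(t,0,y)\,dy=\P(Z_t^1>Lr)\le\Phi(u)+\Phi(L)\le2\Phi(u).
$$
A shift of the variable in the Gaussian integral gives
$\Phi(u-v)\ge e^{(2uv-v^2)/4}\Phi(u)$. As $n\to\infty$ we have $uv\to\infty$, $v\to0$ and
$t\to0$. So the ratio of the two integrals tends to infinity, which proves (ii).
\end{proof}

By Lemma \ref{L:uni}, for this drift no kernel satisfies \eqref{e:ck} together with
\eqref{e:duh} and \eqref{e:class} with $\lambda=1$.

\begin{thebibliography}{99}

\bibitem{BG} R.~M. Blumenthal and R.~K. Getoor, Some theorems on stable processes.
{\it Trans. Amer. Math. Soc.} {\bf 95} (1960), 263--273.

\bibitem{BDS} K.~Bogdan, J.~Dziuba\'nski and K.~Szczypkowski, Sharp Gaussian estimates for
heat kernels of Schr\"odinger operators. {\it Integral Equations Operator Theory} {\bf 91}
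(2019). arXiv:1706.06172.

\bibitem{BJ} K.~Bogdan and T.~Jakubowski, Estimates of heat kernel of fractional Laplacian
perturbed by gradient operators. {\it Comm. Math. Phys.} {\bf 271} (2007), 179--198.

\bibitem{BS} K.~Bogdan and K.~Szczypkowski, Gaussian estimates for Schr\"odinger
perturbations. {\it Studia Math.} {\bf 221} (2014), 151--173. arXiv:1301.4627.

\bibitem{CD} Z.-Q. Chen and X.~Dou, Drift perturbation of subordinate Brownian motions
with Gaussian component. {\it Sci. China Math.} {\bf 59} (2016), 239--260.

\bibitem{CH} Z.-Q. Chen and E.~Hu, Heat kernel estimates for $\Delta+\Delta^{\alpha/2}$
under gradient perturbation. {\it Stochastic Process. Appl.} {\bf 125} (2015), 2603--2642.
Statements and their numbers are quoted from arXiv:1410.8240.

\bibitem{CHXZ} Z.-Q. Chen, E.~Hu, L.~Xie and X.~Zhang, Heat kernels for non-symmetric
diffusion operators with jumps. {\it J. Differential Equations} {\bf 263} (2017),
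6576--6634. arXiv:1611.05762.

\bibitem{CKS} Z.-Q. Chen, P.~Kim and R.~Song, Heat kernel estimates for
$\Delta+\Delta^{\alpha/2}$ in $C^{1,1}$ open sets. {\it J. Lond. Math. Soc. (2)} {\bf 84}
(2011), 58--80.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, A new proof of Moser's parabolic Harnack
inequality using the old ideas of Nash. {\it Arch. Rational Mech. Anal.} {\bf 96} (1986),
327--338.

\bibitem{JS} T.~Jakubowski and K.~Szczypkowski, Estimates of gradient perturbation series.
{\it J. Math. Anal. Appl.} {\bf 389} (2012), 452--460. arXiv:1110.1672.

\bibitem{SV} R.~Song and Z.~Vondra\v{c}ek, Parabolic Harnack inequality for the mixture of
Brownian motion and stable process. {\it Tohoku Math. J. (2)} {\bf 59} (2007), 1--19.

\bibitem{Zh} Q.~S. Zhang, Gaussian bounds for the fundamental solutions of
$\nabla(A\nabla u)+B\nabla u-u_t=0$. {\it Manuscripta Math.} {\bf 93} (1997), 381--390.

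\bibitem{XZ} X.~Zhang, Derivative formulas and gradient estimates for SDEs driven by
$\alpha$-stable processes. {\it Stochastic Process. Appl.} {\bf 123} (2013), 1213--1228.

\end{thebibliography}
\end{document}
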